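\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\Tm}{T_{\rm max}}

\begin{document}

\title{Equivalence Principle, Bound Inertia, and Antimatter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the free-fall acceleration of a bound system in the isotropic gravitational sector of the standard model extension, to first order in the symmetry-violating coefficients and to all orders in the internal velocities. Internal motion changes the inertial mass as well as the gravitational mass. The inertial term is missing from the analysis behind the existing simultaneous limits, and including it changes the coefficient of the bound kinetic energy from $2/3$ to $-34/9$. We use the corrected relation to combine satellite and torsion-balance tests with kinematic limits on the maximum speeds of the nucleons. This gives simultaneous limits, between a few parts in $10^{12}$ and a few parts in $10^{10}$, on the four nucleon parameters that describe matter and antimatter. They are about four to six orders of magnitude below the previous ones, and need only a generous upper limit on the nucleons' kinetic energy in place of a nuclear model. In this framework, hydrogen and antihydrogen fall alike to within $4\times10^{-10}$.
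\end{abstract}

\maketitle

The Einstein equivalence principle (EEP) requires that all test bodies fall alike, and that local nongravitational physics be independent of position and velocity~\cite{Will}. Small departures from it can be described by the Standard Model Extension (SME), an effective field theory that couples the known particles to background fields~\cite{CK,KT}. Some of these couplings are even under CPT and others are odd. Their effects on free fall can therefore cancel for a particle and add for its antiparticle~\cite{KT}. Direct measurements leave ample room for this, since the acceleration of antihydrogen is known only to about $20\%$ of $g$~\cite{ALPHA}.

Hohensee, M\"uller, and Wiringa (HMW)~\cite{HMW}, building on Ref.~\cite{HCPM}, showed that the motion of nucleons inside a nucleus spoils the cancellation. Using calculated kinetic energies, they limited all five isotropic parameters accessible to neutral matter at levels from $10^{-8}$ to several times $10^{-6}$. Their sensitivity formula has since been used to assess other experiments~\cite{Schlippert}, and to our knowledge their simultaneous limits have not been superseded. Sharper results apply to restricted cases. A MICROSCOPE analysis reaches $10^{-13}$~GeV on one combination of the CPT-odd coefficients, with the CPT-even ones set to zero~\cite{Bars19}. A cesium fountain constrains one combination of the CPT-even ones~\cite{Bars17}. Torsion balances tightly restrict a pure vector force on antihydrogen~\cite{Wagner}, while general arguments that allow for cancellations reach about $10^{-7}$~\cite{Alves,Charlton}.

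In this Letter, we obtain the action of a bound system without expanding in its internal velocities. The result confirms the gravitational redshift found by HMW, but shows that their free-fall formula lacks an inertial term that is larger than the term they kept. It also lets us bound the contribution of nuclear structure to any free-fall test without calculating it. We use this bound to improve the simultaneous limits by about four to six orders of magnitude. We work in the same model as HMW: only protons, neutrons, and electrons are anomalous, their couplings are isotropic in the Sun-centered frame, and the fields that bind them obey EEP. Unlike HMW, we use nongravitational data to restrict the CPT-even coefficients.

We set $\hbar$ and the speed of light to one, and take $g_{00}=-(1-2U)$ and $g_{jk}=(1+2U)\delta_{jk}$, where $U$ is the Newtonian potential. A particle of species $w=p,n,e$ has the action~\cite{KT,HMW}
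\begin{equation}
S^{w}=\!\int\!\Big[-m^{w}\sqrt{-(g_{\mu\nu}+2\bar c^{w}_{\mu\nu})dx^{\mu}dx^{\nu}}+2\alpha a^{w}U\,dt\Big],
\label{eq:action}
\end{equation}
with $\bar c^{w}_{\mu\nu}=c^{w}\,{\rm diag}(1,\frac13,\frac13,\frac13)$. In standard notation~\cite{tables}, $c^{w}=(\bar c^{w})_{TT}$ and $a^{w}=(\bar a^{w}_{\rm eff})_{T}$. We have dropped the constant part of the $a^{w}$ term, which is a total derivative. HMW also divide $m^{w}$ by $1+\frac53c^{w}$, a Lorentz-invariant redefinition that cannot affect an EEP test at first order.

The sign of $a^{w}$ reverses for the antiparticle $\bar w$. Free particles fall with accelerations $(1+\beta)\nabla U$, where
\begin{equation}
\beta^{w}=\frac{2\alpha a^{w}}{m^{w}}-\frac23c^{w},\qquad
\beta^{\bar w}=-\frac{2\alpha a^{w}}{m^{w}}-\frac23c^{w}.
\label{eq:free}
\end{equation}
At $U=0$, the square root in Eq.~\eqref{eq:action} vanishes at the limiting speed $1+\delta^{w}$, with
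\begin{equation}
\delta^{w}=-\tfrac43c^{w}=\beta^{w}+\beta^{\bar w}.
\label{eq:delta}
\end{equation}

Now consider a stationary bound system $A$ of mass $M$, with $N^{w}$ particles of each species and negligible self-gravity. We assume it has no preferred direction, as is the case for unpolarized matter. To first order, Eq.~\eqref{eq:action} adds to the conventional action the term
\begin{equation}
\delta S=\sum_{w}\Big[\int\! d^{4}x\sqrt{-g}\;\bar c^{w}_{\mu\nu}\Theta_{w}^{\mu\nu}+2\alpha N^{w}a^{w}\!\!\int\! U dt\Big].
\label{eq:dS}
\end{equation}
Here $\Theta_{w}^{\mu\nu}$ is the kinetic stress-energy tensor of species $w$, to which each particle contributes $m^{w}\!\int\! d\tau\,u^{\mu}u^{\nu}\delta^{4}(x-x(\tau))/\sqrt{-g}$. In the rest frame of the unperturbed system, we define
\begin{align}
\cE^{w}&=\int\! d^{3}x\,\langle\Theta_{w}^{00}\rangle=\sum_{i}\langle m^{w}\gamma_{i}\rangle\equiv N^{w}m^{w}+T^{w},\nonumber\\
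\Pi^{w}&=\int\! d^{3}x\,\langle\Theta_{w}^{jj}\rangle=\sum_{i}\langle m^{w}\gamma_{i}v_{i}^{2}\rangle,
\label{eq:EPi}
\end{align}
where $i$ runs over the particles of that species and $T^{w}$ is their bound kinetic energy. Since $\gamma v^{2}=(\gamma-1)(1+1/\gamma)$,
\begin{equation}
0\le T^{w}\le\Pi^{w}\le2T^{w},
\label{eq:ineq}
\end{equation}
with $\Pi^{w}\to2T^{w}$ for slow internal motion.

First-order perturbation theory shifts the system's energy at fixed momentum by $-\langle\delta L\rangle$, evaluated in the unperturbed state. It therefore shifts the center-of-mass Lagrangian at fixed velocity by $+\langle\delta L\rangle$. Apart from tidal and finite-size terms, which we drop, $U$ is constant across the body. The metric is then flat, the unperturbed theory is Lorentz invariant, and the state with four-velocity $u^{\mu}$ is a boost of the state at rest.

Because $\langle\Theta_{w}^{\mu\nu}\rangle$ is static in the rest frame, its integral over the body's world tube is $\int d\tau\,t_{w}^{\mu\nu}$, where $t_{w}^{\mu\nu}$ is its spatial integral in that frame. This step does not require $\Theta_{w}^{\mu\nu}$ to be conserved. Isotropy gives $t_{w}^{00}=\cE^{w}$, $t_{w}^{0j}=0$, and $t_{w}^{jk}=\frac13\Pi^{w}\delta^{jk}$. In covariant form,
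\begin{equation}
t_{w}^{\mu\nu}=W^{w}u^{\mu}u^{\nu}+\tfrac13\Pi^{w}g^{\mu\nu},\quad W^{w}\equiv\cE^{w}+\tfrac13\Pi^{w}.
\end{equation}
The action of the bound system is thus
\begin{multline}
S^{A}=-\int\! d\tau\Big[M-\sum_{w}\bar c^{w}_{\mu\nu}\big(W^{w}u^{\mu}u^{\nu}+\tfrac13\Pi^{w}g^{\mu\nu}\big)\Big]\\
+2\alpha\sum_{w}N^{w}a^{w}\!\int\! U dt .
\label{eq:SA}
\end{multline}
No assumption has been made about the strength of the binding or the size of the internal velocities. Weights like $W^{w}$ are familiar from parton-model estimates of the limiting speeds of hadrons~\cite{GM}.

For a small center-of-mass velocity $V$, we have
\begin{align}
\bar c^{w}_{\mu\nu}u^{\mu}u^{\nu}\,d\tau/dt&=c^{w}\left(1+U+\tfrac56V^{2}\right),\nonumber\\
\bar c^{w}_{\mu\nu}g^{\mu\nu}&=-4c^{w}U.
\end{align}
The Lagrangian becomes $-E_{0}+\frac12M_{i}V^{2}+M_{g}U$, with rest energy, inertial mass, and gravitational mass
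\begin{align}
E_{0}&=M-\sum_{w}c^{w}W^{w},\nonumber\\
M_{i}&=M+\frac53\sum_{w}c^{w}W^{w},\label{eq:masses}\\
M_{g}&=M+\sum_{w}\left[c^{w}(\cE^{w}-\Pi^{w})+2\alpha N^{w}a^{w}\right].\nonumber
\end{align}
The free-fall anomaly $\beta^{A}=M_{g}/M_{i}-1$ is then
\begin{equation}
\beta^{A}=\frac1M\sum_{w}\left[2\alpha N^{w}a^{w}-\frac29c^{w}\left(3\cE^{w}+7\Pi^{w}\right)\right].
\label{eq:exact}
\end{equation}
Using Eqs.~\eqref{eq:free}--\eqref{eq:ineq}, we can write this as
\begin{gather}
\beta^{A}=\frac1M\sum_{w}\left[N^{w}m^{w}\beta^{w}+K^{w}\delta^{w}\right],\label{eq:main}\\
K^{w}=\tfrac12T^{w}+\tfrac76\Pi^{w},\qquad \tfrac53T^{w}\le K^{w}\le\tfrac{17}{6}T^{w}.\label{eq:K}
\end{gather}

For slow internal motion, the kinetic term in $M\beta^{A}$ is $\frac{17}{6}\delta^{w}T^{w}=-\frac{34}{9}c^{w}T^{w}$. The corresponding term in Eq.~(7) of HMW is $+\frac23c^{w}T^{w}$. To locate the difference, we restore their normalization of $m^{w}$. Since $m^{w}\partial M/\partial m^{w}=\cE^{w}-\Pi^{w}$, this subtracts $\frac53\sum_{w}c^{w}(\cE^{w}-\Pi^{w})$ from both masses. The kinetic contributions that remain are
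\begin{equation}
\delta M_{g}=\frac23\sum_{w}c^{w}T^{w},\qquad \delta M_{i}=\frac{40}{9}\sum_{w}c^{w}T^{w}.
\label{eq:split}
\end{equation}
HMW retain the first. The second comes from the $v^{4}$ term of the particle Lagrangian, which their expansion omits, and it enters $\beta^{A}$ at the same order. Two independent checks of it are given in the Supplement.

A clock at rest is insensitive to $M_{i}$. Its redshift anomaly is $\Delta(M_{g}-E_{0})/\Delta M$, where $\Delta$ is the difference between the two clock states. For slow internal motion this is $\frac23\sum_{w}c^{w}\Delta T^{w}/\Delta M$, as HMW found. The redshift and free-fall coefficients thus differ by a factor of $-17/3$, and values of $c^{p}$ and $c^{n}$ inferred from free fall alone with the earlier formula must be multiplied by $-3/17$. That an anomalous inertia contributes to free fall alongside an anomalous redshift was shown in general terms by Haugan~\cite{Haugan}. Kosteleck\'y and Tasson noted that binding contributes to a body's effective $\bar c_{\mu\nu}$~\cite{KT}. Equation~\eqref{eq:SA} evaluates that contribution in the present model.

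We now apply Eq.~\eqref{eq:main} to experiment. For a neutral body with $Z$ protons, baryon number $B$, and mass $\mu m_{u}$, where $m_{u}$ is the atomic mass unit,
\begin{equation}
\beta^{A}=\frac{B}{\mu}\,y+\frac{Z}{\mu}\,z+\kappa^{A},\qquad \kappa^{A}=\sum_{w}\frac{K^{w}}{M}\delta^{w}.
\label{eq:yz}
\end{equation}
Here $m_{u}y=m^{n}\beta^{n}$ and $m_{u}(y+z)=m^{p}\beta^{p}+m^{e}\beta^{e}$. The ratios $B/\mu$ and $Z/\mu$ are measured, and are listed in Tab.~\ref{tab:bodies}. All dependence on nuclear structure is in $\kappa^{A}$.

\begin{table}[t]
\caption{\label{tab:bodies}Test-body compositions, from atomic masses and natural abundances~\cite{masses}. The MICROSCOPE alloys are Ti:Al:V in the ratio 90:6:4 and Pt:Rh in the ratio 90:10 by mass. The elemental entries agree with Ref.~\cite{Wagner} to $10^{-5}$.}
\begin{ruledtabular}
\begin{tabular}{lrr}
Material & $Z/\mu$ & $10^{3}(B/\mu-1)$\\
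Be & 0.44384 & $-1.352$\\
Al & 0.48181 & $0.684$\\
Ti & 0.45961 & $1.077$\\
Ti alloy & 0.46062 & $1.054$\\
Pt alloy & 0.40357 & $0.256$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Extracting $\delta^{p}$ and $\delta^{n}$ from free fall requires the small differences between the kinetic energies of different nuclei. These are poorly known: the two calculations compared by HMW differ by as much as $50\%$. We therefore bound $\kappa^{A}$ instead. We assume only that the mean kinetic energy per proton, and per neutron, is at most
\begin{equation}
\Tm=100~{\rm MeV}.
\label{eq:Tmax}
\end{equation}
The largest value in HMW's Green's function Monte Carlo results is $36.5$~MeV, for $^{12}$C.

By Eq.~\eqref{eq:delta}, the $\delta^{w}$ are anomalies in limiting speed, and can be constrained without reference to gravity. Synchrotron losses at LEP give $|\delta^{e}|<5\times10^{-15}$~\cite{Altschul09}. For the nucleons we use threshold arguments of the kind developed by Coleman and Glashow~\cite{CG} and applied to neutrons by Altschul~\cite{Altschul08}. As shown in the Supplement, the observation of photons, protons, and helium nuclei at PeV energies implies
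\begin{equation}
|\delta^{p}|,\ |\delta^{n}|<3\times10^{-13},
\label{eq:speeds}
\end{equation}
with both coefficients free. We have not tried to optimize this auxiliary bound, and any stronger one may be substituted. The cesium experiment~\cite{Bars17} points to values at least as small, but it measures a single combination weighted by calculated nuclear moments, and we do not use it.

Each $K^{w}/M$ is nonnegative, so its difference between two bodies cannot exceed its largest allowed value. The materials in Tab.~\ref{tab:bodies} have $Z/\mu<0.482$ and $(B-Z)/\mu<0.597$. The electrons have $K^{e}/M<10^{-4}$ and are negligible. For any two of these materials, Eqs.~\eqref{eq:K}, \eqref{eq:Tmax}, and \eqref{eq:speeds} therefore give
\begin{align}
|\kappa^{A}-\kappa^{A'}|&\le\frac{17\,\Tm}{6\,m_{u}}\left(0.482|\delta^{p}|+0.597|\delta^{n}|\right)\nonumber\\
&<1.0\times10^{-13}.
\label{eq:offset}
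\end{align}
Nuclear structure can thus shift a measured E\"otv\"os parameter $\eta=\beta^{A}-\beta^{A'}$ by no more than about the error of a torsion balance.

We use three pairs of materials:
\begin{align}
\eta_{1}&=\eta(\text{Be, Ti})=(0.3\pm1.8)\times10^{-13},\nonumber\\
\eta_{2}&=\eta(\text{Be, Al})=(0.41\pm0.81)\times10^{-13},\label{eq:data}\\
\eta_{3}&=\eta(\text{Ti, Pt alloys})=(-1.5\pm2.7)\times10^{-15}.\nonumber
\end{align}
The first is from Ref.~\cite{Wagner}, the second averages Refs.~\cite{Wagner,Ross}, and the third is the final MICROSCOPE result~\cite{MICROSCOPE}. MICROSCOPE fixes one combination of $y$ and $z$, and the torsion balances fix the other. The least-squares solution, worked out in the Supplement, is
\begin{equation}
y=-137.2\,\eta_{1}-463.1\,\eta_{2}-346.2\,\eta_{3}.
\label{eq:yhat}
\end{equation}
This gives $y=(-2.3\pm4.5)\times10^{-11}$. By Eq.~\eqref{eq:offset}, the unknown $\kappa^{A}$ can displace it by at most $9.5\times10^{-11}$.

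For comparison with HMW, we use their parameters
\begin{equation}
\beta^{e+p-n}=\beta^{e+p}-r\beta^{n},\quad \beta^{e+p+n}=r\beta^{e+p}+\beta^{n},
\end{equation}
where $\beta^{e+p}=\beta^{p}+(m^{e}/m^{p})\beta^{e}$ and $r=(m^{e}+m^{p})/m^{n}$. The antimatter parameters follow from $\beta^{\bar w}=\delta^{w}-\beta^{w}$. The results are given in Tab.~\ref{tab:limits}. Each limit holds with all the other coefficients free, and includes the largest possible nuclear offset.

\begin{table*}[t]
\caption{\label{tab:limits}Simultaneous limits on isotropic EEP violation, with $a^{e+p}=a^{e}+a^{p}$. Estimates carry $1\sigma$ experimental errors. The offset is the largest displacement allowed by Eqs.~\eqref{eq:speeds} and \eqref{eq:offset}. The $95\%$ limit on the magnitude is $|{\rm estimate}|+1.96\sigma+{\rm offset}$. The last column is $|{\rm estimate}|+1.96\sigma$ from Table~II of HMW, as published. The last row equals $\delta^{e}-(m^{e}/m^{p})\delta^{p}$ and essentially restates the result of Ref.~\cite{Altschul09}.}
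\begin{ruledtabular}
\begin{tabular}{lrrrr}
Parameter & Estimate & Offset & $95\%$ limit & HMW~\cite{HMW}\\
$\beta^{e+p-n}$ & $(2.4\pm5.3)\times10^{-13}$ & $2.9\times10^{-12}$ & $4.2\times10^{-12}$ & $5.4\times10^{-8}$\\
$\beta^{e+p+n}$ & $(-4.5\pm8.8)\times10^{-11}$ & $1.9\times10^{-10}$ & $4.1\times10^{-10}$ & $1.0\times10^{-5}$\\
$\beta^{\bar e+\bar p-\bar n}$ & $(-2.4\pm5.3)\times10^{-13}$ & $3.5\times10^{-12}$ & $4.8\times10^{-12}$ & $4.6\times10^{-6}$\\
$\beta^{\bar e+\bar p+\bar n}$ & $(4.5\pm8.8)\times10^{-11}$ & $1.9\times10^{-10}$ & $4.1\times10^{-10}$ & $1.7\times10^{-5}$\\
$\alpha a^{n}$ (GeV) & $(-1.1\pm2.1)\times10^{-11}$ & $4.5\times10^{-11}$ & $9.7\times10^{-11}$ & $1.8\times10^{-6}$\\
$\alpha a^{e+p}$ (GeV) & $(-1.0\pm2.1)\times10^{-11}$ & $4.3\times10^{-11}$ & $9.4\times10^{-11}$ & $7.7\times10^{-7}$\\
$\beta^{e-p}+\beta^{\bar e-\bar p}$ & & & $5.2\times10^{-15}$ & $9.2\times10^{-8}$\\
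\end{tabular}
\end{ruledtabular}
\end{table*}

The CPT-even part of Eq.~\eqref{eq:exact} is the same for hydrogen and antihydrogen, so $\beta^{\bar{\rm H}}-\beta^{\rm H}=-4\alpha a^{e+p}/M_{\rm H}$. We find
\begin{equation}
\frac{|g_{\bar{\rm H}}-g_{\rm H}|}{g}<4.0\times10^{-10}\quad(95\%\ {\rm C.L.}),
\label{eq:Hbar}
\end{equation}
whereas the limits of HMW imply $3\times10^{-6}$. Of the total, $2.2\times10^{-10}$ comes from the free-fall data. The remaining $1.8\times10^{-10}$ is the offset, which scales with $\Tm$ and with the bound in Eq.~\eqref{eq:speeds}. In the special case $\beta^{w}=0$, known as the isotropic parachute model~\cite{KT,Tasson}, the antiparticle anomalies are just the $\delta^{w}$, and Eq.~\eqref{eq:speeds} limits them directly.

These limits belong to the model of Eq.~\eqref{eq:action}. They do not cover anisotropic couplings, anomalous binding fields, or an independent scalar force, which leaves limiting speeds unchanged. The sixth isotropic parameter, a contribution to $a^{w}$ proportional to electric charge, cancels in neutral bodies and is not constrained. Equation~\eqref{eq:speeds} relies on the identification of PeV primaries in air showers, and on the usual assumption that the coefficients are constant over the distances those particles travel. The correction in Eqs.~\eqref{eq:exact}--\eqref{eq:split} is independent of all these data.

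We have shown that the free fall of a bound system is fixed, at first order in the SME coefficients, by the energy and stress of each constituent species. The internal stress contributes to inertia, reversing the sign of the bound kinetic energy term and enlarging it by a factor of $17/3$. Because that term has a positive and bounded weight, limits on particle speeds control it without a nuclear model. Existing tests on normal matter then constrain antimatter to a few parts in $10^{10}$ or better. Further progress requires tighter limits on the nucleons' limiting speeds, and a second pair of materials measured with a precision closer to that of MICROSCOPE.

\section*{Supplemental Material}

We first check Eq.~\eqref{eq:split} by direct expansion. With the mass normalization of HMW, the part of the single-particle Lagrangian linear in $c^{w}$ is
\begin{equation}
\delta L=m^{w}c^{w}\left[(1+\tfrac13v^{2})D^{-1/2}+\tfrac53D^{1/2}\right],
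\end{equation}
where $D=1-2U-(1+2U)v^{2}$. Through orders $Uv^{2}$ and $v^{4}$, and to first order in $U$,
\begin{align}
(1+\tfrac13v^{2})D^{-1/2}&=1+U+\tfrac56v^{2}+\tfrac{17}{6}Uv^{2}+\tfrac{13}{24}v^{4},\nonumber\\
D^{1/2}&=1-U-\tfrac12v^{2}-\tfrac32Uv^{2}-\tfrac18v^{4},
\end{align}
so that
\begin{equation}
\delta L=m^{w}c^{w}\left[\tfrac83-\tfrac23U+\tfrac13Uv^{2}+\tfrac13v^{4}\right].
\end{equation}
There is no $v^{2}$ term, so relativistic corrections to the addition of velocities do not matter at this order. Put $\mathbf v=\mathbf V+\mathbf s$, with $\mathbf s$ the internal velocity. The average of $v^{4}$ contains $2V^{2}\langle s^{2}\rangle+4\langle(\mathbf V\cdot\mathbf s)^{2}\rangle=\frac{10}{3}V^{2}\langle s^{2}\rangle$. Summing over particles with $\sum m^{w}\langle s^{2}\rangle=2T^{w}$ gives the terms $c^{w}T^{w}(\frac23U+\frac{20}{9}V^{2})$. This is Eq.~\eqref{eq:split}.

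As a second check, take a Coulomb-bound system at $U=0$ whose constituents share one limiting speed $v_{m}=1+\delta$. If light also moved at $v_{m}$, the theory would be Lorentz invariant and $M_{i}$ would equal $E_{0}/v_{m}^{2}$. At fixed Coulomb interaction, the speed of light $v_{\gamma}$ enters only through the Darwin Lagrangian. Its center-of-mass part for an isotropic state is $\frac12\cdot\frac43E_{C}V^{2}/v_{\gamma}^{2}$, where $E_{C}$ is the Coulomb energy. Setting $v_{\gamma}=1$ therefore gives
\begin{equation}
M_{i}-E_{0}/v_{m}^{2}=\tfrac43E_{C}(1-v_{m}^{-2})=\tfrac83\,\delta\,E_{C}.
\label{eq:darwin}
\end{equation}
On the other hand, Eq.~\eqref{eq:masses} gives $2\delta(M-\sum_{w}W^{w})$ for this difference. Here $M-\sum_{w}\cE^{w}=E_{C}$, and $\sum_{w}\Pi^{w}=-E_{C}$ by the virial theorem, so the two results agree. Omitting $\delta M_{i}$ from Eq.~\eqref{eq:split} would give $\delta\,E_{C}$ instead.

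We next derive Eq.~\eqref{eq:speeds}. A fast particle of momentum $p$ has energy $(1+\delta^{w})p+(m^{w})^{2}/2p$. A photon of energy $E$ can therefore decay to a $w\bar w$ pair if $\delta^{w}<-2(m^{w})^{2}/E^{2}$~\cite{CG}. The rate is about $\alpha_{\rm em}Rq^{2}/3E$, where $q^{2}=-2\delta^{w}E^{2}$ and $R$ is the ratio of the $w\bar w$ and $\mu^{+}\mu^{-}$ cross sections in $e^{+}e^{-}$ annihilation. Just above threshold, $R\sim10^{-2}$ for both protons and neutrons, and the decay length is measured in micrometers. Galactic photons are seen throughout the TeV range, and LHAASO has recorded them up to about $3.7$~PeV~\cite{LHAASOg}. Taking $E=2.5$~PeV to allow for energy errors, we obtain
\begin{equation}
\delta^{p},\ \delta^{n}>-2.9\times10^{-13}.
\label{eq:lower}
\end{equation}
A proton rapidly loses energy by vacuum Cherenkov radiation if $\delta^{p}>(m^{p})^{2}/2E^{2}$~\cite{CG}. The measured proton spectrum extends past $3$~PeV~\cite{LHAASOp}, so
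\begin{equation}
\delta^{p}<5\times10^{-14}.
\label{eq:upperp}
\end{equation}

It remains to bound $\delta^{n}$ from above. Coleman and Glashow observed that unequal limiting speeds can change which particles are stable against beta decay~\cite{CG}. We apply this to
\begin{equation}
{}^{4}{\rm He}\to{}^{3}{\rm He}+p+e^{-}+\bar\nu,
\label{eq:He}
\end{equation}
which is normally closed by $19.8$~MeV. We give the neutrino its conventional speed. We also take the constant parts of $a^{w}$ to be unobservable without gravity, as HMW do, so that they drop out of the threshold.

At $U=0$, Eq.~\eqref{eq:SA} shifts the mass of a body moving with Lorentz factor $\Gamma\gg1$ by $\Gamma^{2}\sum_{w}\delta^{w}W^{w}$. This holds for $\Gamma^{2}|\delta^{w}|\ll1$. For comoving products, the energy available to the decay is raised by
\begin{equation}
G=\Gamma^{2}\left(\delta^{n}X^{n}-\delta^{p}X^{p}\right),
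\end{equation}
where $X^{n}=W^{n}_{4}-W^{n}_{3}$, $X^{p}=W^{p}_{3}+m^{p}-W^{p}_{4}$, and the subscript labels the isotope. The electron's contribution is negligible. By Eqs.~\eqref{eq:ineq} and \eqref{eq:Tmax}, each bound nucleon contributes between $m^{w}$ and $m^{w}+\frac53\Tm$ to $W^{w}$. Hence
\begin{equation}
X^{n}>772~{\rm MeV},\qquad 604~{\rm MeV}<X^{p}<1272~{\rm MeV}.
\end{equation}

Suppose that $\delta^{n}\ge3\times10^{-13}$, and consider helium with $\Gamma^{2}\delta^{n}=0.07$. Its energy is at most $1.8$~PeV. Equations~\eqref{eq:lower} and \eqref{eq:upperp} give $-\delta^{n}<\delta^{p}<\delta^{n}/6$, so both nucleon perturbations are small. A negative $\delta^{p}$ only increases $G$, and therefore
\begin{equation}
G>0.07\,(772-1272/6)~{\rm MeV}>39~{\rm MeV}.
\end{equation}
Second-order corrections are of relative size $\Gamma^{2}\delta^{n}=0.07$, or a few MeV. The decay~\eqref{eq:He} is thus open by well over $10$~MeV.

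Even for a strongly hindered transition with $ft=10^{8}$~s, the half-life would be about $10^{3}$~s, or less than $20$ years in our frame. This is far shorter than the travel time of Galactic cosmic rays, so helium would be absent at that energy. Its spectrum is in fact measured without a gap from $40$~GeV to $13$~PeV~\cite{CALET,LHAASOHe}, which covers the required energy for every $\delta^{n}$ from $3\times10^{-13}$ up to $10^{-4}$. Within the small-coefficient regime of the model, we conclude that $\delta^{n}<3\times10^{-13}$. This completes the derivation of Eq.~\eqref{eq:speeds}.

Finally, we give the details of the fit. For Be and Al, Ref.~\cite{Wagner} reports $\eta=(-0.7\pm1.3)\times10^{-13}$ toward the Earth. Reference~\cite{Ross} reports a differential acceleration of $0.66\pm0.61$~fm/s$^{2}$ in the solar field of $5.9$~mm/s$^{2}$, or $\eta=(1.12\pm1.03)\times10^{-13}$. At first order, the attractor's coefficients only rescale $U$, so both experiments measure the same quantity. Their weighted mean is $\eta_{2}$. We omit the less precise solar results of Ref.~\cite{Wagner}.

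With the offsets set aside, Eq.~\eqref{eq:yz} and Tab.~\ref{tab:bodies} give
\begin{align}
\eta_{1}&=-2.429\times10^{-3}\,y-0.01577\,z,\nonumber\\
\eta_{2}&=-2.036\times10^{-3}\,y-0.03797\,z,\\
\eta_{3}&=\phantom{-}0.798\times10^{-3}\,y+0.05705\,z.\nonumber
\end{align}
The last equation gives $z=17.53\,\eta_{3}-0.01399\,y$. The first two then become
\begin{align}
\eta_{1}+0.2764\,\eta_{3}&=-2.208\times10^{-3}\,y,\nonumber\\
\eta_{2}+0.6656\,\eta_{3}&=-1.505\times10^{-3}\,y.
\end{align}
These yield $y=(-1.3\pm8.2)\times10^{-11}$ and $y=(-2.7\pm5.4)\times10^{-11}$. Averaging them with inverse-variance weights $0.303$ and $0.697$ gives Eq.~\eqref{eq:yhat}.

From the definitions, $\beta^{e+p-n}=0.00219\,y+0.9928\,z$ and $\beta^{e+p+n}=1.9834\,y+0.9919\,z$. Hence
\begin{align}
\beta^{e+p-n}&=1.60\,\eta_{1}+5.42\,\eta_{2}+21.45\,\eta_{3},\nonumber\\
\beta^{e+p+n}&=-270\,\eta_{1}-912\,\eta_{2}-664\,\eta_{3},\\
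y+z&=-135.3\,\eta_{1}-456.6\,\eta_{2}-323.8\,\eta_{3}.\nonumber
\end{align}
The CPT-odd coefficients are
\begin{align}
\alpha a^{n}&=\tfrac12m_{u}y-\tfrac14m^{n}\delta^{n},\nonumber\\
\alpha a^{e+p}&=\tfrac12m_{u}(y+z)-\tfrac14(m^{p}\delta^{p}+m^{e}\delta^{e}).
\end{align}
For an estimator $\sum_{k}\lambda_{k}\eta_{k}$, the error in Tab.~\ref{tab:limits} is $(\sum_{k}\lambda_{k}^{2}\sigma_{k}^{2})^{1/2}$. The offset is $10^{-13}\sum_{k}|\lambda_{k}|$, plus the largest value of any explicit $\delta^{w}$ term.

We have read the sign in Ref.~\cite{Ross} as beryllium minus aluminum. The opposite reading would raise the limits by less than $10\%$. Treating the three torsion-balance errors as fully correlated would raise them by at most about one third.

\end{document}
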